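\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}

\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{theo}{Theorem}
\newenvironment{demo}{\par\noindent{\it Proof.--} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Avoided crossings and the inverse square law\\ for the adiabatic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection{Adiabatic time and minimal gap}

This paper determines how slowly a Hamiltonian must be changed, in the worst case, for the adiabatic approximation to hold when the only spectral information is the minimal gap.

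The problem is the following. Let $A(t)$, $0\le t\le 1$, be a $C^2$ path of $N\times N$ Hermitian matrices, with eigenvalues $\lambda_1(t)\le\dots\le\lambda_N(t)$. The equation
\begin{equation}\label{equ:adia}
\frac hi\frac{dX}{dt}=A(t)X
\end{equation}
describes this path run in the physical time $T=1/h$. We write ${\cal S}_h$ for the unitary map $X(0)\mapsto X(1)$. We assume that, for some index $k$ and all $t$,
\begin{equation}\label{equ:hyp}
\lambda_{k+1}(t)-\lambda_k(t)\ge g,\qquad \|A'(t)\|\le a,\qquad \int_0^1\|A''\|\,dt\le b ,
\end{equation}
with $g,a>0$. Let $P(t)$ be the spectral projector for the $k$ lowest eigenvalues and let $Q=1-P$. The {\it transition amplitude} is
\[ \tau=\|Q(1){\cal S}_hP(0)\|=\|{\cal S}_hP(0){\cal S}_h^\star-P(1)\|~. \]

Take $a=b=1$. The {\it inverse square law} is the assertion that $\tau$ is small as soon as $T\gg g^{-2}$, whatever $N$ and $A$ may be. The Landau-Zener formula shows that this is the right scale for one avoided crossing. Adiabatic quantum computation was founded on this law \cite{FGGS}, with $k=1$ and an affine path. The general theorems ask for longer times (see the review \cite{AL}):

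\begin{enumerate}
\item For $C^2$ paths, Ambainis and Regev \cite{AR} need $T\gg g^{-4}$. Jansen, Ruskai and Seiler \cite{JRS} need $T\gg g^{-3}$. Their estimate gives $g^{-2}$ if one also knows that the gap is small only during a short time.
\item For smoother paths, higher order expansions give $g^{-2-\delta}$ \cite{Re}. For switching Hamiltonians of Gevrey class $s$, Elgart and Hagedorn \cite{EH} obtain $g^{-2}|\log g|^{6s}$.
\item For analytic paths there are exponential estimates \cite{JP,Ne}, with a rate of Agmon type in \cite{Mar}. For affine paths, a rescaling of these methods leads to a time $O(g^{-2}|\log g|)$.
\end{enumerate}

To our knowledge it has remained open, even for the ground state of an affine path, whether the law itself is true.

\subsection{Ground states and excited states}

The answer depends on $k$. {\it For the ground state the law is true:} we prove in Theorem \ref{theo:ground} that
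\[ \tau\le \frac{86\,a+22\,b}{Tg^2}\qquad\text{if } k=1 . \]
{\it Uniformly over excited states it is false,} already for affine paths. Let $T(k,g)$ be the time needed to ensure $\tau\le\frac12$ for all paths satisfying (\ref{equ:hyp}) with $a=b=1$. We prove in Theorem \ref{theo:time} that, up to absolute constants,
\[ T(k,g)\asymp g^{-2}\log\big(2\min(k,1/g)\big)~, \]
and that, if $g\le k^{-9}$,
\[ T(k,g)=g^{-2}\Big(\frac8\pi\log k+O(\log\log k)\Big)~. \]

\subsection{The general method}

We use the idea of Colin de Verdi\`ere \cite{CV}. He computes ${\cal S}_h$ from a Landau-Zener matrix at each avoided crossing and a {\it Bohr-Sommerfeld phase} for each cycle of the graph of the eigenvalues. In \cite{CV} the graph is given and $h$ tends to $0$. Here we look for the worst graph and the worst phases, which raises three questions.

\begin{enumerate}
\item {\it How large is the amplitude of one crossing?} An arbitrary path has no normal form. We replace the normal form by a comparison inequality with the Landau-Zener system (Section \ref{sec:comp}).
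\item {\it How many crossings are there?} Each of them bends $\lambda_1+\dots+\lambda_k$ downwards, so there is room for only $O(k)$ strong ones (Section \ref{sec:sum}). For $k=1$, Chiang, Xu and Somma \cite{CXS} used this bending to bound the length of the path of ground states. They deduced a cost $g^{-2}$ for a randomized evolution, different from (\ref{equ:adia}).
\item {\it Can all the amplitudes add up?} They do when all the Bohr-Sommerfeld phases vanish, and an affine path can achieve this (Section \ref{sec:BS}).
\end{enumerate}

Constructive interference of repeated passages is well known for driven two-level systems \cite{SAN}, and Comparat \cite{Co} pointed out that it defeats the usual adiabatic criterion. In those examples $b$ grows with the number of passages, while ours has $b=0$.

The letters $c$, $C$ and the constants in $O(\cdot)$ denote absolute constants. Scalar products are linear in the second variable.

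\section{The local models}

We start with quantitative forms of two classical facts. The first concerns the Landau-Zener system
\begin{equation}\label{equ:LZ}
\frac hi\frac{dX}{ds}=H(s)X,\qquad H(s)=\begin{pmatrix}s&\alpha\\ \alpha&-s\end{pmatrix},\qquad\alpha>0 .
\end{equation}
The Landau-Zener formula \cite{Ze,CV} says that if a unit solution satisfies $|X_1|\to1$ at $-\infty$, then $|X_1|\to e^{-\pi\alpha^2/2h}$ at $+\infty$.

\begin{lemm}\label{lemm:LZ}
Let ${\cal T}$ be the propagator of (\ref{equ:LZ}) from $-r$ to $r$. The modulus of its diagonal entries differs from $e^{-\pi\alpha^2/2h}$ by at most $2\alpha/r$.
\end{lemm}
\begin{demo}
Let $U(s)$ be a unitary fundamental solution and $p(s)=U^\star{\rm diag}(1,0)U$. The derivative of $U^\star(H/s)U$ is $U^\star(H/s)'U$, which has norm $\alpha/s^2$. Moreover $\|U^\star(H/s)U-(2p-1)\|=\alpha/|s|$. Hence $p$ has limits at $\pm\infty$ and $\|p(\pm r)-p(\pm\infty)\|\le\alpha/r$. Finally $|{\cal T}_{11}|=\|p(r)p(-r)\|$, while $\|p(+\infty)p(-\infty)\|=e^{-\pi\alpha^2/2h}$.
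\end{demo}

The second fact is Kato's integration by parts \cite{Ka,JRS}. Let $\lambda(t)$ be a simple eigenvalue of $A(t)$ on $[t_0,t_1]$, and $\psi(t)$ a unit eigenvector with $\langle\psi,\psi'\rangle=0$. Let $R$ be the inverse of $A-\lambda$ on $\psi^\perp$, extended by $R\psi=0$. We put
\[ W=A'-\lambda',\qquad \chi=R^2W\psi=R^2A'\psi~. \]

\begin{lemm}\label{lemm:Kato}
The solution of (\ref{equ:adia}) with $X(t_0)=\psi(t_0)$ satisfies
\[ \Big\|X(t_1)-e^{\frac ih\int_{t_0}^{t_1}\lambda}\,\psi(t_1)\Big\|\le
h\Big(\|\chi(t_0)\|+\|\chi(t_1)\|+\int_{t_0}^{t_1}\|\chi'\|\,dt\Big)~, \]
and
\begin{equation}\label{equ:chi}
\chi'=R^2A''\psi-RWR^2W\psi-2R^2WRW\psi+\langle W\psi,R^3W\psi\rangle\psi~.
\end{equation}
\end{lemm}
\begin{demo}
Let $U$ be the propagator of (\ref{equ:adia}) with $A$ replaced by $A-\lambda$. Since $\psi'=-RW\psi=-(A-\lambda)\chi$, we have $(U^\star\psi)'=-ih(U^\star)'\chi$, and we integrate by parts. Formula (\ref{equ:chi}) follows from $\langle\psi,W\psi\rangle=0$ and from $R'=-RWR+R^2Wp+pWR^2$, where $p$ is the projector on $\psi$.
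\end{demo}

\section{Comparison with the Landau-Zener system}\label{sec:comp}

In this section $A$ and $B$ are fixed Hermitian matrices with $|A|\ge1$ and $\|B\|\le1$. We denote by $P$ and $Q$ the negative and positive spectral projectors of $A$, and we put
\[ \kappa=\big\|\,|A|^{-1/2}QBP\,|A|^{-1/2}\big\|~. \]
At the imaginary time $t=-iy$, Equation (\ref{equ:adia}) for the path $A+tB$ becomes
\begin{equation}\label{equ:imag}
h\frac{dX}{dy}=(A-iyB)X~.
\end{equation}
We say that a depth $Y\ge1$ is {\it admissible} if $Y=1$ or $Y\kappa\le\frac12$.

\begin{lemm}\label{lemm:comp}
Let $Y$ be admissible, and let $X$ solve (\ref{equ:imag}) with $QX(Y)=0$ and $\|X(0)\|=1$. Then
\begin{align}
\|X(y)\|^2&\le 2e^{-y/h}\qquad(0\le y\le Y),\label{equ:c1}\\
\|QX(0)\|&\le 2h,\label{equ:c2}\\
\|X(Y)\|^2&\le 4e^{-\pi/2h}\,e^{-(Y-1)/h}.\label{equ:c3}
\end{align}
\end{lemm}
\begin{demo}
Put $x=\|PX\|$, $w=\|QX\|$, $\xi=\||A|^{1/2}PX\|\ge x$ and $\omega=\||A|^{1/2}QX\|\ge w$. The diagonal blocks of $iyB$ are skew-Hermitian. Therefore
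\begin{equation}\label{equ:energy}
\tfrac h2(x^2)'=-\xi^2-\rho,\qquad \tfrac h2(w^2)'=\omega^2+\rho,
\end{equation}
where $\rho=y\re\langle QX,-iBPX\rangle$ satisfies $|\rho|\le y\min(xw,\kappa\xi\omega)$.

{\it The case $Y>1$.} Here $|\rho|\le\frac12\xi\omega$ on $[0,Y]$, so that
\[ \tfrac h2(x^2-4w^2)'\le-\xi^2-4\omega^2+\tfrac52\xi\omega\le0,\qquad
h(x^2-w^2)'\le-\xi^2-\omega^2\le-(x^2-w^2). \]
Since $w(Y)=0$, the first inequality gives $w\le x/2$, and hence $\|X\|^2\le\frac53(x^2-w^2)$. The second one then gives (\ref{equ:c1}). We also get
\begin{equation}\label{equ:at1}
w(1)\le\tfrac12x(1),\qquad \|X(Y)\|^2\le e^{-(Y-1)/h}x(1)^2 .
\end{equation}
If $Y=1$, then (\ref{equ:at1}) is trivially true.

{\it The interval $[0,1]$, for any admissible $Y$.} The functions $x$ and $w$ are Lipschitz, and (\ref{equ:energy}) gives, almost everywhere,
\begin{equation}\label{equ:compar}
hx'\le-x+yw,\qquad hw'\ge w-yx~.
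\end{equation}
By (\ref{equ:energy}) again, $x^2-w^2$ is nonincreasing on $[0,1]$, so $w\le x$ there. Thus $hx'\le-(1-y)x$ and $x(y)\le e^{-y/2h}$. This proves (\ref{equ:c1}) for $Y=1$. The second inequality of (\ref{equ:compar}) now gives
\[ w(0)\le e^{-1/h}w(1)+\frac1h\int_0^1ye^{-y/h}dy\le 2h~, \]
which is (\ref{equ:c2}).

Let $\sigma=\sqrt{1-y^2}$ and $z=y/(1+\sigma)$. The function $z$ is absolutely continuous and increases from $0$ to $1$. It satisfies $1-yz=\sigma$ and $y-z=\sigma z$. By (\ref{equ:compar}),
\[ h(x-zw)'\le-(1-yz)x+(y-z)w-hz'w\le-\sigma(x-zw)~. \]
Since $\int_0^1\sigma\,dy=\pi/4$, we get $x(1)-w(1)\le e^{-\pi/4h}$. Together with (\ref{equ:at1}), this is (\ref{equ:c3}).
\end{demo}

\begin{rem}
With equality signs, (\ref{equ:compar}) is the system (\ref{equ:LZ}) for $\alpha=1$ and $s=-iy$, written in an eigenbasis of $H(0)$. The factor $e^{-\pi/2h}$ is its Landau-Zener amplitude. The use of the indefinite form $x^2-w^2$ is borrowed from the Combes-Thomas estimate in a spectral gap \cite{BCH}.
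\end{rem}

\section{The sum over the crossings}\label{sec:sum}

\subsection{Outline}

We prove that $\tau$ is at most a first order term plus, roughly, $\min(k,a/g)$ Landau-Zener amplitudes.

\begin{theo}\label{theo:upper}
Assume (\ref{equ:hyp}) and put $\eps=ha/g^2$. Then
\[ \tau\le C\Big(1+\frac ba\Big)\Big(\eps+\frac{\min(k,a/g)}{\eps}\,e^{-\pi/8\eps}\Big)~. \]
\end{theo}

We replace $A(t)$ by $\frac2gA(\frac{g}{2a}t)$. The time interval becomes $[0,L]$ with $L=2a/g$, the parameter $h$ becomes $4\eps$, and $b$ becomes $b/a$. In the rest of this section we therefore assume
\[ \lambda_{k+1}-\lambda_k\ge2,\qquad\|A'\|\le1,\qquad\int_0^L\|A''\|\,dt\le b~, \]
and we have to prove
\begin{equation}\label{equ:goal}
\tau\le C(1+b)\big(h+\min(k,L)\,h^{-1}e^{-\pi/2h}\big)~.
\end{equation}
Since $\tau\le1$, we may assume $h\le1$.

Let ${\cal L}$ be the map $M\mapsto AM-MA$ on matrices $M:\Ran P\to\Ran Q$. Its inverse is $M\mapsto\int_0^\infty e^{-sA}Me^{sA}ds$. It has norm at most $\frac12$, for the operator norm and for the Hilbert-Schmidt norm $\|\cdot\|_2$. Differentiating $P^2=P$ and $[A,P]=0$, we find
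\begin{equation}\label{equ:Z}
P'=Z+Z^\star,\qquad Z=QP'P=-{\cal L}^{-1}(QA'P),\qquad\|Z\|\le\tfrac12 .
\end{equation}

\subsection{An almost invariant subspace}

Let $\lambda_*=\frac12(\lambda_k+\lambda_{k+1})$. For each $t$, Section \ref{sec:comp} applies to the pair $(A(t)-\lambda_*(t),A'(t))$. Let $Y(t)$ be a Lipschitz function which is admissible for each $t$, and put
\[ M(t,y)=A(t)-iyA'(t)~. \]

\begin{defi}
The space ${\cal E}(t)$ consists of the values at $y=0$ of the solutions of $h\pa_yX=M(t,y)X$ which belong to $\Ran P(t)$ at $y=Y(t)$. We denote by $\Pi(t)$ the orthogonal projector on ${\cal E}(t)$.
\end{defi}

The projector $\Pi(t)$ has rank $k$ and is Lipschitz in $t$.

\begin{lemm}\label{lemm:defect}
We have
\[ \tau\le4h+2hb+\frac6h\,e^{-\pi/2h}\int_0^LY(1+|Y'|)\,e^{-(Y-1)/h}\,dt~. \]
\end{lemm}
\begin{demo}
Subtracting $\lambda_*$ from $M$ does not change ${\cal E}$. Since $\Pi$ and $P$ have the same rank, (\ref{equ:c2}) gives $\|\Pi-P\|=\|Q\Pi\|\le2h$. If $U(t)$ is the propagator of (\ref{equ:adia}), then $(U^\star\Pi U)'=U^\star\Delta U$ with $\Delta=\Pi'-\frac ih[A,\Pi]$. Hence
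\[ \tau\le4h+\int_0^L\|\Delta\|\,dt~. \]
The matrix $\Delta$ is Hermitian and off-diagonal with respect to $\Pi$, so $\|\Delta\|=\|(1-\Pi)\Delta\Pi\|$.

Fix a time $t_0$ at which $Y$ is differentiable, and take $e_-\in\Ran P(t_0)$ and $e_+\in\Ran Q(t_0)$. We define $X(t,y)$ and $\Xi(y)$ by
\[ h\pa_yX=MX,\quad X(t,Y(t))=P(t)e_-,\qquad
h\pa_y\Xi=-M(t_0,y)^\star\Xi,\quad\Xi(Y(t_0))=e_+ . \]
From now on all functions and derivatives are evaluated at $t=t_0$. The product $\langle\Xi,X\rangle$ is independent of $y$ and vanishes at $y=Y$. So $X(0)$ and $\Xi(0)$ are arbitrary vectors of ${\cal E}$ and ${\cal E}^\perp$. We choose them of norm $1$.

Put $D=\pa_tX-\frac ihMX$. Since $X(t,0)\in{\cal E}(t)$ for all $t$, we have
\[ \langle\Xi(0),\Delta X(0)\rangle=\langle\Xi(0),D(0)\rangle~. \]
The identity $\pa_tM-i\pa_yM=-iyA''$ gives $h\pa_yD=MD-iyA''X$. Therefore
\begin{equation}\label{equ:green}
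\langle\Xi(0),D(0)\rangle=\langle e_+,D(Y)\rangle+\frac ih\int_0^Yy\,\langle\Xi,A''X\rangle\,dy~.
\end{equation}
Differentiating the boundary condition, we get $D(Y)=P'e_--h^{-1}(Y'+i)Me_-$. Since $\langle e_+,Ae_-\rangle=0$, it follows from (\ref{equ:Z}) that
\[ |\langle e_+,D(Y)\rangle|\le\Big(\frac12+\frac{Y(1+|Y'|)}h\Big)\|e_+\|\,\|e_-\|~. \]

Lemma \ref{lemm:comp} applies to $e^{-\lambda_*y/h}X$ with the pair $(A-\lambda_*,A')$. It also applies to $e^{\lambda_*y/h}\Xi$ with the pair $(\lambda_*-A,A')$, which has the same $\kappa$. The two exponential factors cancel in the product of the norms, and we get
\[ \|X(y)\|\,\|\Xi(y)\|\le2e^{-y/h},\qquad\|e_+\|\,\|e_-\|\le4e^{-\pi/2h}e^{-(Y-1)/h}. \]
Inserting these bounds in (\ref{equ:green}) gives
\[ \|\Delta\|\le\frac6h\,Y(1+|Y'|)\,e^{-\pi/2h}e^{-(Y-1)/h}+2h\|A''\|~, \]
and we integrate over $t$.
\end{demo}

The choice $Y\equiv1$ proves (\ref{equ:goal}) with $L$ in place of $\min(k,L)$. To obtain $k$, we will take $Y$ large away from the crossings.

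\subsection{Counting the crossings}

The crossings are detected by the function
\[ \mu(t)=\langle Z,{\cal L}Z\rangle_2=\sum_{i\le k<j}\frac{|A'_{ji}|^2}{\lambda_j-\lambda_i}~, \]
where the entries of $A'$ are taken in an orthonormal eigenbasis of $A(t)$. For the Landau-Zener system, $\int_\R\mu\,dt=1$. So $\int\mu\,dt$ plays the role of the number of crossings.

\begin{lemm}\label{lemm:mu}
We have
\[ \kappa^2\le2\mu,\qquad\int_0^L\mu\,dt\le k\Big(1+\frac b2\Big),\qquad
|\mu'|\le3\mu+\sqrt{2k\mu}\,\|A''\|~. \]
\end{lemm}
\begin{demo}
For the first inequality we bound the operator norm by the Hilbert-Schmidt norm. We then use $\frac1{pq}\le\frac2{p+q}$ for $p=\lambda_j-\lambda_*\ge1$ and $q=\lambda_*-\lambda_i\ge1$.

By (\ref{equ:Z}), $\tr(A'P')=-2\mu$. Hence $\mu$ is $C^1$ and
\[ 2\mu=\tr(A''P)-\big(\tr(A'P)\big)'~. \]
Since $|\tr(A'P)|\le k$ and $|\tr(A''P)|\le k\|A''\|$, the second inequality follows.

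For the third one, we write $\mu=\langle\beta,{\cal L}^{-1}\beta\rangle_2$ with $\beta=QA'P$. We differentiate in the moving frame generated by $[P',P]=Z-Z^\star$, in which $P$ is constant. In this frame the derivatives of ${\cal L}$ and $\beta$ are
\[ \dot{\cal L}M=QA'QM-MPA'P,\qquad\dot\beta=QA''P+\dot{\cal L}Z~. \]
Thus
\[ \mu'=-2\re\langle QA''P,Z\rangle_2-3\langle Z,\dot{\cal L}Z\rangle_2~. \]
We conclude with $\|\dot{\cal L}\|\le2$, $\|QA''P\|_2\le\sqrt k\,\|A''\|$ and $\|Z\|_2^2\le\mu/2$.
\end{demo}

\subsection{End of the proof of Theorem \ref{theo:upper}}

We choose
\[ \nu=\min\big(1,\,8\mu+1/L\big),\qquad Y=\nu^{-1/2}~. \]
The function $Y$ is Lipschitz. It is admissible, because $\nu\ge4\kappa^2$ wherever $\nu<1$. By Lemma \ref{lemm:mu}, $|\nu'|\le3\nu+4\sqrt k\,\|A''\|$ almost everywhere. We have $Y=Y^3\nu$ and $Y|Y'|=\frac12Y^4|\nu'|$, and $Y^4e^{-(Y-1)}$ is bounded. Since $h\le1$, it follows that
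\[ \int_0^LY(1+|Y'|)e^{-(Y-1)/h}dt\le C\int_0^L\big(\nu+\sqrt k\,\|A''\|\big)dt\le Ck(1+b)~. \]
Lemma \ref{lemm:defect} now gives (\ref{equ:goal}) with $k$ in place of $\min(k,L)$. \hfill$\square$

\section{Resonant Bohr-Sommerfeld phases}\label{sec:BS}

\subsection{Outline}

We show that $n$ Landau-Zener amplitudes of size about $1/n$ can add up to a complete transition.

\begin{theo}\label{theo:lower}
There is an absolute constant $n_0$ with the following property. Let $k\ge n\ge n_0$ and $0<g\le n^{-9}$. Then there exist an affine path $A(t)$ of matrices of size $k+n$ and a number $h>0$ such that:
\begin{itemize}
\item $\|A(t)\|\le1$ and $\|A'\|=1$;
\item for all $t\in[0,1]$, the eigenvalue $\lambda_k(t)$ is simple and at distance at least $g$ from the others;
\item $g^2/h=\frac8\pi\log n+O(1)$;
\item ${\cal S}_h$ maps a unit eigenvector for $\lambda_k(0)$ to a unit eigenvector for $\lambda_{k+1}(1)$, up to $O(n^{-2})$.
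\end{itemize}
\end{theo}

We treat $k=n$. The eigenvalue $\lambda_n$ will stay close to $0$, so the general case follows by adding a diagonal block $-{\rm Id}$ of size $k-n$. The computation follows the recipe of \cite{CV}. We give the error terms because the graph grows with $n$.

\subsection{The network}

Put $d=1/(2n)$ and $t_j=(2j-1)d$. Let $u_j,v_j$, $1\le j\le n$, be an orthonormal basis of $\C^{2n}$. We take $A(t)=\Lambda(t)+V$, where
\[ \Lambda(t)u_j=(t-t_j)u_j,\qquad\Lambda(t)v_j=(t_j-t)v_j~. \]
The eigenvalues of $\Lambda$ form a grid of two families of parallel lines, as in \cite{DO}. The constant Hermitian matrix $V$ depends on $\varphi\in\R^{n-1}$. Its nonzero entries are
\[ \langle v_j,Vu_j\rangle=\alpha,\qquad\langle v_j,Vu_{j+1}\rangle=2\alpha,\qquad
\langle v_{j+1},Vu_j\rangle=2\alpha e^{i\varphi_j} \]
and their conjugates, so that $\|V\|\le5\alpha$. They open the crossings at $(t_j,0)$, $(t_j+d,-d)$ and $(t_j+d,d)$ respectively. We fix the parameters by
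\[ \alpha=\frac g2\Big(1+\frac1n\Big),\qquad e^{-\pi\alpha^2/2h}=\sin\frac\pi{2n},\qquad r=n^3\alpha~. \]
Then $g^2/h=\frac8\pi\log n+O(1)$. For large $n$ we also have $\|A\|\le1-d+5\alpha\le1$ and
\begin{equation}\label{equ:sizes}
1\le\alpha^2/h\le\log n,\qquad\alpha/r=n^{-3},\qquad r/d\le2n^{-5}.
\end{equation}

The lines cross only at the times $ld$, $1\le l\le2n-1$. We call the intervals $|t-ld|\le r$ the {\it windows}. All the estimates below are uniform in $\varphi$.

\subsection{Between the windows}

Let $J$ be one of the $2n$ intervals outside the windows. Let $s(t)\in[r,d]$ be the distance from $t\in J$ to the nearest crossing time. Two diagonal entries of $\Lambda(t)$ differ by at least $2s(t)$. Hence two eigenvalues of $A(t)$ differ by at least $2s(t)-10\alpha\ge s(t)\ge g$. Each eigenvalue has a unit eigenvector within $O(\alpha/r)$ of a basis vector, which we say {\it carries} it. We normalize this eigenvector so that its main component is positive.

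The pair $(\lambda_n,\lambda_{n+1})$ is carried by $(u_j,v_j)$ on the interval before $t_j$, and by $(v_j,u_j)$ on the interval after $t_j$. We will use these ordered pairs as bases.

In Lemma \ref{lemm:Kato} we have $A''=0$, $\|W\|\le2$ and $\|R\|\le1/s(t)$, so the error is $O(h/r^2)$. By (\ref{equ:sizes}), the evolution across $J$ multiplies the basis vector carrying $\lambda$ by
\begin{equation}\label{equ:edge}
\exp i\Big(\frac1h\int_J\lambda\,dt+\gamma\Big)
\end{equation}
up to an error $O(n^{-3})$ in norm. Here $\gamma$ is the integral over $J$ of the Berry connection of the normalized eigenvector. The expression in parentheses is a real continuous function of $\varphi$, and it is $2\pi$-periodic in each $\varphi_j$.

\subsection{Inside the windows}

\begin{lemm}\label{lemm:window}
In the window centred at $ld$, the eigenvalue $\lambda_n$ is at distance at least $g$ from the others. Let $V_0$ be the part of $V$ which joins lines crossing at the time $ld$. The propagators of $A$ and of $\Lambda+V_0$ across the window differ by $O(n^{-3})$.
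\end{lemm}
\begin{demo}
The diagonal entries of $\Lambda$ form clusters of one or two elements. The clusters have radius at most $r$, and their centres are at least $2d$ apart. If $l=2j-1$, the cluster $\{u_j,v_j\}$ corresponds to $\lambda_n,\lambda_{n+1}$. If $l=2j$, the cluster $\{u_{j+1},v_j\}$ corresponds to $\lambda_{n-1},\lambda_n$. In both cases the eigenvalues of the corresponding $2\times2$ block of $A$ differ by at least $2\alpha=g+g/n$.

We use the following bound \cite{Mat}. If the two diagonal blocks of a Hermitian matrix have spectra at distance $\delta$, then the off-diagonal block $E$ moves each ordered eigenvalue by at most $\|E\|^2/\delta$. Here this quantity is $O(\alpha^2/d)=O(gn^{-8})$, which proves the first assertion.

We now pass to the interaction picture with respect to $\Lambda$. Let $U$ and $U_0$ be the two propagators in this picture. Let $F(t)$ be the primitive of the transform of $(V-V_0)/h$ which vanishes at the left end of the window. Each nonzero entry of $F'$ has the form $\zeta h^{-1}e^{\pm i(t-l'd)^2/h}$, with $l'\ne l$ and a constant $|\zeta|\le2\alpha$. An integration by parts shows that the entries of $F$ are $O(\alpha/d)$. There are at most three of them in each row and column, so $\|F\|=O(\alpha/d)$.

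We have $(U_0^\star U)'=iU_0^\star F'U$, and $\|U'\|,\|U_0'\|\le5\alpha/h$. A second integration by parts gives
\[ \|U-U_0\|\le C\,\frac\alpha d\Big(1+\frac{\alpha r}h\Big)=O(n^{-5}\log n)~. \]
\end{demo}

On each coupled pair, $\Lambda+V_0$ is a Landau-Zener system plus a scalar. Lemma \ref{lemm:LZ} describes it in our ordered bases.

\begin{itemize}
\item At the time $t_j$ we get a unitary matrix which does not depend on $j$ or $\varphi$. The order of the basis is reversed at $t_j$, so its {\it off-diagonal} entries have modulus $\sin\theta$, with $\theta=\frac\pi{2n}+O(n^{-3})$. Up to constant diagonal unitary factors on both sides, it is the rotation ${\cal R}_\theta$ of angle $\theta$.
\item At the time $t_j+d$ the coupling is $2\alpha$. The amplitude for staying on the same line is $\sin^4\frac\pi{2n}+O(n^{-3})=O(n^{-3})$. Up to this error and to unimodular factors independent of $\varphi$, the evolution is $v_j\mapsto u_{j+1}$ and $u_j\mapsto e^{i\varphi_j}v_{j+1}$.
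\end{itemize}

\subsection{The phases and the global scattering matrix}

We compose these $O(n)$ steps. The errors add, because the evolution is unitary. On the span of $(u_1,v_1)$, with the final basis $(v_n,u_n)$, we find
\begin{equation}\label{equ:product}
{\cal S}_h={\cal D}_n{\cal R}_\theta{\cal D}_{n-1}{\cal R}_\theta\cdots{\cal D}_1{\cal R}_\theta{\cal D}_0+O(n^{-2})~,
\end{equation}
where the ${\cal D}_j$ are diagonal and unitary.

\begin{defi}
For $1\le j<n$, let $c_j$ be the cycle of the grid with vertices $(t_j,0)$, $(t_j+d,\pm d)$ and $(t_{j+1},0)$. Its {\rm Bohr-Sommerfeld phase} $\Theta_j$ is the argument of the quotient of the second diagonal entry of ${\cal D}_j$ by the first.
\end{defi}

By the two previous subsections,
\[ \Theta_j=\varphi_j+\Phi_j(\varphi)\pmod{2\pi}~. \]
Here $\Phi_j$ is the signed sum of the phases (\ref{equ:edge}) along the four edges of $c_j$, plus a constant coming from the four vertices. The map $\Phi:\R^{n-1}\to\R^{n-1}$ is continuous and periodic, hence bounded. By Brouwer's theorem, $-\Phi$ has a fixed point $\varphi$.

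For this $\varphi$ all the phases $\Theta_j$ vanish, so ${\cal D}_1,\dots,{\cal D}_{n-1}$ are scalar. Up to a unimodular factor, the product in (\ref{equ:product}) is then ${\cal D}_n{\cal R}_{n\theta}{\cal D}_0$, with $n\theta=\frac\pi2+O(n^{-2})$. Thus ${\cal S}_hu_1$ is a unimodular multiple of $u_n$, up to $O(n^{-2})$. The vector $u_1$ carries $\lambda_n(0)$ and $u_n$ carries $\lambda_{n+1}(1)$. This proves Theorem \ref{theo:lower}. \hfill$\square$

\begin{rem}
The transition is an interference effect. For independent uniform phases $\Theta_j$, the mean transition probability of the product in (\ref{equ:product}) would be $\frac12(1-\cos^n2\theta)=O(1/n)$.
\end{rem}

\section{Application 1: the ground state}

Since $\eps^{-1}e^{-\pi/8\eps}\le C\eps$, Theorem \ref{theo:upper} gives
\[ \tau\le C\,k\,\frac{(a+b)h}{g^2}~. \]
This is the inverse square law for each fixed $k$. For $k=1$ there is a second way to count the crossings. It gives an explicit constant and also controls the phase.

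\begin{theo}\label{theo:ground}
Assume (\ref{equ:hyp}) with $k=1$, and let $\psi(t)$ be a unit ground state with $\langle\psi,\psi'\rangle=0$. Then
\[ \Big\|{\cal S}_h\psi(0)-e^{\frac ih\int_0^1\lambda_1}\,\psi(1)\Big\|\le\frac{(86\,a+22\,b)\,h}{g^2}~. \]
\end{theo}
\begin{demo}
Put $G=A-\lambda_1+g$, so that $G\ge g$ and $G'=W$. We first show that the function $m=\|G^{-1/2}WG^{-1/2}\|$ satisfies
\begin{equation}\label{equ:m}
\int_0^1m^2\,dt\le\frac{8a+2b}g~.
\end{equation}
We have $|\lambda_1'|\le a$ and $\lambda_1''=\langle\psi,A''\psi\rangle-2\langle W\psi,RW\psi\rangle$, with $R\ge0$. So the function $f=\|A''\|-\lambda_1''$ is nonnegative, $\int_0^1f\le2a+b$ and $G''\le f$. For a fixed unit vector $u$, the quotient $m_u=\langle u,G'u\rangle/\langle u,Gu\rangle$ therefore satisfies
\[ m_u'+m_u^2=\frac{\langle u,G''u\rangle}{\langle u,Gu\rangle}\le\frac fg~. \]
The functions $m_+=\max_um_u$ and $m_-=\min_um_u$ are Lipschitz. At an interior point of differentiability, each has the same derivative as an extremal $m_u$. Hence $m_\pm'+m_\pm^2\le f/g$ almost everywhere. Since $\langle\psi,W\psi\rangle=0$ and $\|W\|\le2a$, we have $0\le\pm m_\pm\le2a/g$. Integration gives $\int_0^1m_\pm^2\le(4a+b)/g$. As $m=\max(m_+,-m_-)$, this proves (\ref{equ:m}).

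Next, $\|R\|\le1/g$, $\|R^{1/2}G^{1/2}\|^2\le2$ and $G\psi=g\psi$. Therefore
\[ \|R^{1/2}WR^{1/2}\|\le2m,\qquad\|R^{1/2}W\psi\|\le\sqrt{2g}\,m~. \]
Inserting these bounds in (\ref{equ:chi}), we get
\[ \|\chi'\|\le\frac{\|A''\|}{g^2}+(2+6\sqrt2)\frac{m^2}g~. \]
We also have $\|\chi\|\le a/g^2$. The result follows from Lemma \ref{lemm:Kato} and (\ref{equ:m}), because $2+6\sqrt2<10.5$.
\end{demo}

In particular, for $A(t)=(1-t)A_0+tA_1$, the time $T=86\,\|A_1-A_0\|/(\eta g^2)$ is enough to prepare the ground state of $A_1$ with an error at most $\eta$.

\section{Application 2: the optimal adiabatic time}

\begin{defi}
The {\rm adiabatic time} $T(k,g)$ is the infimum of the numbers $T$ such that $\tau\le\frac12$ for all $h\le1/T$, all $N>k$ and all paths satisfying (\ref{equ:hyp}) with $a=b=1$.
\end{defi}

\begin{theo}\label{theo:time}
There are absolute constants $c,C,g_0>0$ such that, for $k\ge1$, $0<g\le g_0$ and $K=\min(k,1/g)$,
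\[ c\log(2K)\le g^2\,T(k,g)\le\frac8\pi\big(\log K+\log\log(3K)\big)+C~. \]
If moreover $g\le k^{-9}$, then $g^2\,T(k,g)\ge\frac8\pi\log k-C$. The lower bounds remain true if only affine paths are allowed.
\end{theo}
\begin{demo}
By Theorem \ref{theo:upper}, $\tau\le C(\eps+K\eps^{-1}e^{-\pi/8\eps})$ with $\eps=h/g^2$. This is at most $\frac12$ as soon as $1/\eps$ exceeds $\frac8\pi(\log K+\log\log(3K))$ by a large enough constant. The upper bound follows.

Let $n=\min(k,\lfloor g^{-1/9}\rfloor)$. If $n$ is larger than an absolute constant, the path of Theorem \ref{theo:lower} has $\tau>\frac12$. Then $g^2T(k,g)\ge\frac8\pi\log n-C$, which gives both lower bounds.

Otherwise $K$ is bounded by an absolute constant. We take the system (\ref{equ:LZ}) with $s=t-\frac12$, $\alpha=g/2$ and $h=g^2$, and we add a block $-{\rm Id}$ of size $k-1$. At $t=0$ and $t=1$ the eigenvectors are within $O(g)$ of the basis vectors. By Lemma \ref{lemm:LZ}, $\tau=e^{-\pi/8}+O(g)$, which exceeds $\frac12$ for small $g$. Hence $g^2T(k,g)\ge1$.
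\end{demo}

The same bounds hold for a single eigenvalue $\lambda_k$ with a gap $g$ on both sides. Indeed Theorem \ref{theo:upper} applies to each of the two gaps, and both gaps are present in our examples.

The order of magnitude of $T(k,g)$ is thus known for all $k$ and all small $g$. We have shown that the constant $8/\pi$ is optimal in the range $g\le k^{-9}$ only, and we have not tried to improve the exponent $9$.

\end{document}
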